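\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathrm{O}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\BUD}{\mathrm{BUD}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\TREE}{\mathrm{TREE}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Minimum}{\textsc{Minimum}}

\title{Tight Round Bounds for the Minimum Problem\\ with Parallel Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $m$ possibly overlapping sets of elements and must find the minimum value of each set. Every value is known only to lie in an interval until it is queried, and a round consists of up to $k$ queries. Erlebach, Hoffmann and de Lima showed that $(2+\varepsilon)\cdot\opt_k+\Oh(\frac1\varepsilon\lg m)$ rounds suffice, where $\opt_k$ is the optimal number of rounds. We give a deterministic algorithm that uses at most $\opt_k+\lceil 25\ln m\rceil$ rounds. More generally, for all $k\ge3$, $m\ge2$ and $\opt_k\ge1$, we prove that the best possible guarantee is
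\[
\opt_k+\Theta\!\left(\frac{\Lambda}{\lg(2+\Lambda/\opt_k)}\right),
\qquad \Lambda=\min\{\lg m,\ k\cdot\opt_k\},
\]
for deterministic and randomized algorithms alike. The running time of these algorithms is $2^{\Oh(k)}$ times a polynomial. In polynomial time we obtain $\opt_k+\ln m+1$ expected rounds with randomization, and $\opt_k+\sqrt{\opt_k\ln m}+\frac12\ln m+1$ rounds without. The last bound holds for the algorithm of Erlebach, Hoffmann and de Lima, and its square-root term is asymptotically exact for that algorithm.
\end{abstract}

\section{Introduction}

In a problem with \textbf{explorable uncertainty}, each input number is hidden in a known interval, and an algorithm pays to learn it. When queries are slow but $k$ of them can run at once, the natural cost is the number of \textbf{rounds}. Erlebach, Hoffmann and de Lima~\cite{EHL} introduced this model. They compare an algorithm with $\opt_k$, the number of rounds in which a solution could be certified by someone who knows all the values. An algorithm that never exceeds $\rho\cdot\opt_k$ rounds is \textbf{$\rho$-round-competitive}.

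Their main result concerns \Minimum, the task of finding the minimum value of each of $m$ given sets. For arbitrary sets they achieve $(2+\varepsilon)\cdot\opt_k+\Oh(\frac1\varepsilon\lg m)$ rounds for every $0<\varepsilon<1$. For disjoint sets they achieve $\opt_k+\Oh(\lg\min\{k,m\})$ rounds, which is optimal for deterministic algorithms. They ask whether the gap for overlapping sets can be closed, whether their analysis is tight, and whether randomization helps.

\paragraph*{Our contribution.}
We remove the factor $2+\varepsilon$, and we determine the additive term up to a constant factor for all values of the parameters. Write $\lg$ for $\log_2$, and let
\[
\Delta(t,m,k)=\frac{\Lambda}{\lg(2+\Lambda/t)},\qquad\text{where }\Lambda=\min\{\lg m,\ kt\}.
\]

\begin{theorem}\label{th:main}
The following hold for \Minimum\ with $m\ge2$ arbitrary sets and $k\ge3$ queries per round. All implied constants are absolute.
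\begin{enumerate}
\item[(a)] There is a deterministic algorithm that uses at most $\opt_k+\lceil25\ln m\rceil$ rounds.
\item[(b)] There is a deterministic algorithm that uses at most $\opt_k+\Oh(\Delta(\opt_k,m,k))$ rounds.
\item[(c)] For every integer $t\ge1$ and every algorithm, even a randomized one, there is an instance with $\opt_k=t$ on which the expected number of rounds is $t+\Omega(\Delta(t,m,k))$.
\end{enumerate}
\end{theorem}

For $k\le2$, exactly $\opt_k$ rounds suffice. The algorithms in (a) and (b) run in time $2^{\Oh(k)}$ times a polynomial in the input size. We also prove three results on polynomial-time algorithms.
\begin{itemize}
\item The algorithm of~\cite{EHL} uses at most $\opt_k+\sqrt{\opt_k\ln m}+\frac12\ln m+1$ rounds. Its round-competitive ratio is $(1+\oh(1))\lg m/\lg\lg m$, which is optimal for deterministic algorithms, including the leading constant (Theorem~\ref{th:bud}). The square-root term is attained (Theorem~\ref{th:budlb}), so part (a) requires a different algorithm.
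\item As a function of $k$ alone, the optimal round-competitive ratio is $(1+\oh(1))k/\lg k$ (Theorem~\ref{th:tree} and Corollary~\ref{cor:k}). For disjoint sets the optimal deterministic ratio is $\Theta(\lg k/\lg\lg k)$~\cite{EHL}.
\item A randomized algorithm uses at most $\opt_k+\ln m+1$ rounds in expectation (Theorem~\ref{th:rand}).
\end{itemize}

The idea behind part (a) is to ensure that a round which solves a $\delta$-fraction of the remaining sets wastes only $\Oh(\delta k)$ queries. As in~\cite{EHL}, the sets earn budgets and spend them on queries. We stop this process once $25k$ has been earned in total. The rest of the round is filled so that, whatever the answers are, the waste is covered by the unspent budgets of the sets that get solved. Such a choice exists because the families of sets that might get solved are unions of members of fewer than $k$ chains.

\paragraph*{Literature overview.}
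Query minimization under uncertainty goes back to Kahan~\cite{Kahan}; see~\cite{EH} for a survey. Mei{\ss}ner~\cite{Meissner} studied a model with a bounded number of batches of unlimited size. To our knowledge, the bounds of~\cite{EHL} are the best previous ones for \Minimum\ with $k$ queries per round. The budget process, and the observation that wasted queries are paid for by solved sets, come from that paper. The process resembles Phragm\'en's sequential voting rule in its formulation with virtual money~\cite{Skowron}.

Our Lemma~\ref{lem:thin} is a one-sided sparsification statement. Treating exceptional parts separately from a random sample is standard in sparsification~\cite{BK}. Brakensiek and Guruswami~\cite{BG} use union-closed families to sparsify codes. Closest in spirit is the work of Oveis Gharan and Sahami~\cite{OS}, who obtain one-sided sparsifiers of binary linear codes from an extremal choice and closure under addition; we use closure under union. We derandomize with a pessimistic estimator~\cite{Raghavan}, and our lower bound is a form of pointer chasing.

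\paragraph*{Organization of the paper.}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:final} lists what remains open.

\section{Preliminaries and Definitions}\label{sec:def}

We use the model of~\cite{EHL}. Each element $e$ has a value $v_e$ and a known interval containing it, which is either open, $(\ell_e,u_e)$, or \textbf{trivial}, $\{v_e\}$. A query replaces the interval by $\{v_e\}$. We treat elements with trivial intervals as already queried, and order the others by non-decreasing left endpoint, breaking ties in a fixed way. The input also specifies $m$ nonempty sets of elements. A set $S$ is \textbf{solved} once $v^*(S)=\min_{e\in S}v_e$ is determined by the current intervals, and is \textbf{active} until then. An active set \textbf{survives} a round if it is still active afterwards. The minimum number of queries that solve all sets is $\opt_1$, and $\opt_k=\lceil\opt_1/k\rceil$. We assume $\opt_1\ge1$. A randomized algorithm must always be correct, and the instance is fixed before its random choices are made.

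We say that $S$ \textbf{needs} an element $e\in S$ with an open input interval if $\ell_e<v^*(S)$. As noted in~\cite{EHL}, a set is solved exactly when all elements it needs have been queried. Indeed, an unqueried needed element could have a value below $v^*(S)$. Conversely, once the needed elements are queried, an element of value $v^*(S)$ is known, and the unqueried intervals of $S$ lie to the right of $v^*(S)$. An element is \textbf{useful} if some set needs it. Thus there are exactly $\opt_1$ useful elements, and every algorithm queries all of them.

At the start of a round, let $\beta_S$ be the smallest right endpoint of a current interval in $S$. The \textbf{list} $L(S)$ consists of the unqueried $e\in S$ with $\ell_e<\beta_S$, in the fixed order. Its first element is the \textbf{head} of $S$. For a set $Q$ of planned queries, $\nxt_Q(S)$ is the first element of $L(S)\setminus Q$. If there is none, $S$ is \textbf{exhausted}.

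\begin{lemma}\label{lem:list}
Consider a set $S$ at the start of a round.
\begin{enumerate}
\item[(i)] An element $e\in L(S)$ is not needed by $S$ if and only if $v_f\le\ell_e$ for some $f$ that precedes $e$ in $L(S)$.
\item[(ii)] $S$ is active if and only if $L(S)\neq\emptyset$. In that case $S$ needs its head, which remains its head until it is queried.
\item[(iii)] Querying $Q$ leaves $S$ active if and only if $\nxt_Q(S)$ exists and is needed by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ does not need $e$ exactly when some $f\in S$ has $v_f\le\ell_e$. If $e\in L(S)$, such an $f$ has $v_f<\beta_S$, so it is unqueried. Since $\ell_f<v_f\le\ell_e$, it precedes $e$ in $L(S)$. This proves (i). As $v^*(S)\le\beta_S$, the unqueried elements needed by $S$ form a prefix of $L(S)$. By (i) this prefix contains the head, if there is one. Lists only shrink from round to round, so (ii) and (iii) follow.
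\end{proof}

A round has $k$ slots. A slot is \textbf{wasted} if it is idle or holds a query that is not useful. For a given execution, let $R$ be the number of rounds, and let $kE$ be the number of wasted slots in the first $R-1$ rounds. The last round contains a useful query, so $k(R-1)<\opt_1+kE$. Hence
\begin{equation}\label{eq:rounds}
R\le\opt_k+\lceil E\rceil .
\end{equation}
We write $a_r$ for the number of active sets at the start of round $r$, and $w_r$ for the number of slots wasted in that round.

\section{The Minimum Problem with Arbitrary Sets}\label{sec:alg}

\subsection{The Budget Algorithm}

We first recall Algorithm~1 of~\cite{EHL}, which we call $\BUD$. If the active sets have at least $k$ distinct heads, it queries $k$ of them. Otherwise it puts all heads into $Q$ and runs the following \textbf{budget process}.

Every active set $S$ has a budget $b_S$ that starts at $0$ and grows at unit rate. A set that is not exhausted \textbf{supports} the element $\nxt_Q(S)$. When the budgets of the supporters of an element sum to $1$, the supporters \textbf{buy} it: their budgets are reset to $0$ and the element joins $Q$. Simultaneous purchases are handled one at a time. The process stops when $|Q|=k$ or all active sets are exhausted, and $Q$ is then queried.

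A set changes the element it supports only when its budget is reset. Therefore the supporters of an element never hold more than $1$ in total. Let $T_r$ be the time at which the process stops in round $r$, with $T_r=0$ if it is not run. Each active set earns exactly $T_r$.

By Lemma~\ref{lem:list}(iii), a set that at some time is exhausted, or supports an element it does not need, is solved in the current round. In particular,
\begin{equation}\label{eq:paid}
\text{every bought element that is not useful is paid for by sets solved in this round.}
\end{equation}
We state the analysis in a form that will also cover our new algorithm.

\begin{definition}
An algorithm is \textbf{solvent} if it acts like $\BUD$, except that it may stop the budget process early and then add further elements to $Q$, and if
\begin{equation}\label{eq:solvent}
w_r\le T_r\,(a_r-a_{r+1})\qquad\text{for every } r<R .
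\end{equation}
\end{definition}

$\BUD$ has no idle slot before its last round, and heads are useful. So $\BUD$ is solvent by~\eqref{eq:paid}. The next lemma uses the fact that the earnings of the surviving sets certify useful elements even when they remain unspent.

\begin{lemma}\label{lem:entropy}
Every execution of a solvent algorithm satisfies $E\ln(1+E/\opt_k)\le\ln m$.
\end{lemma}

\begin{proof}
Assume $E>0$, and let $J$ be the set of rounds $r<R$ with $w_r>0$. For $r\in J$ we have $T_r>0$ and $a_{r+1}\ge1$. Let $P_r$ be the set of elements that are supported by a surviving set at some time during the budget process of round $r$. All of them are useful.

A surviving set is never exhausted. Hence each part of its earnings either was paid for an element of $P_r$, or is held at time $T_r$ in support of an element of $P_r$. One element accounts for at most $1$, so $T_ra_{r+1}\le|P_r|$. Together with~\eqref{eq:solvent}, this gives
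\[
\frac{a_r}{a_{r+1}}=1+\frac{T_r(a_r-a_{r+1})}{T_ra_{r+1}}\ge1+\frac{w_r}{|P_r|}.
\]

At the start of round $r$, an element of $P_r$ is neither queried nor a head, because all heads enter $Q$ before the process begins. After round $r$ it is queried or a head, and by Lemma~\ref{lem:list}(ii) this stays true. So the sets $P_r$ are pairwise disjoint, and $\sum_{r\in J}|P_r|\le\opt_1\le k\cdot\opt_k$.

The function $\varphi(z)=\ln(1+1/z)$ is convex and decreasing. Using $w_r\le k$, and then Jensen's inequality with weights $w_r/(kE)$, we obtain
\[
\ln m\ge\sum_{r\in J}\ln\frac{a_r}{a_{r+1}}
\ge\sum_{r\in J}\frac{w_r}{k}\,\varphi\!\left(\frac{|P_r|}{w_r}\right)
\ge E\,\varphi\!\left(\frac{\sum_{r\in J}|P_r|}{kE}\right)
\ge E\,\varphi\!\left(\frac{\opt_k}{E}\right).\qedhere
\]
\end{proof}

Let $\mu(m)\ge1$ be the solution of $\mu^\mu=m$, so that $\mu(m)=(1+\oh(1))\lg m/\lg\lg m$.

\begin{theorem}\label{th:bud}
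Every solvent algorithm, and in particular $\BUD$, uses at most
\[
\opt_k+\sqrt{\opt_k\ln m}+\tfrac12\ln m+1
\]
rounds and is $(\mu(m)+2)$-round-competitive.
\end{theorem}

\begin{proof}
Let $t=\opt_k$ and $z=E/t$. Since $\ln(1+z)\ge2z/(2+z)$, Lemma~\ref{lem:entropy} gives $E^2\le t\ln m+\frac12E\ln m$. Hence $E\le\sqrt{t\ln m}+\frac12\ln m$. The lemma also gives $z\ln(1+z)\le\ln m$, so $z\le\mu(m)$. Both claims now follow from~\eqref{eq:rounds}.
\end{proof}

For integers $M$, no deterministic algorithm has a ratio below $M$ when $m=M^M$ and $k=M^{M+1}$~\cite{EHL}. As a function of $m$, the ratio in Theorem~\ref{th:bud} is therefore optimal up to an additive constant.

\subsection{The Capped Budget Algorithm}

Inequality~\eqref{eq:solvent} is weak when the total earnings $T_ra_r$ are much larger than $k$. This happens when the sets support many different elements. The following lemma allows us to fill the round without waiting for those elements to be bought. A \textbf{chain} is a family of sets that is totally ordered by inclusion. For weights $b_y$ we write $b(U)=\sum_{y\in U}b_y$.

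\begin{lemma}\label{lem:thin}
Let $Y$ be a finite set with nonnegative rational weights and $b(Y)\ge23k$, partitioned into classes of weight at most $1$. Let $1\le q\le k$, let $\mathcal C_1,\dots,\mathcal C_q$ be chains of subsets of $Y$, each containing $\emptyset$, and put
\[
\mathcal U=\{A_1\cup\dots\cup A_q : A_i\in\mathcal C_i\text{ for all }i\}.
\]
Then there is a set $X\subseteq Y$ of $k-q$ points from distinct classes such that
\[
|X\cap U|\le b(U)\qquad\text{for every }U\in\mathcal U .
\]
It can be computed deterministically in time $2^{\Oh(k)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
We cover the light members of $\mathcal U$ by few sets, choose $k$ points that are sparse in all of these, and then delete at most $q$ of the points.

\emph{Covering.} Let $c$ range over the vectors of $q$ nonnegative integers with $|c|:=\sum_ic_i\le k$. There are $\binom{k+q}{q}\le4^k$ of them. Given $c$, start with $V^0=\emptyset$. For $i=1,\dots,q$, let $V^i=V^{i-1}\cup A$, where $A$ is the largest member of $\mathcal C_i$ with $b(A\setminus V^{i-1})<c_i+1$. The resulting set $V_c=V^q$ satisfies
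\begin{equation}\label{eq:weight}
b(V_c)\le|c|+q .
\end{equation}
We claim that
\begin{equation}\label{eq:cover}
\text{every $U\in\mathcal U$ with $b(U)\le k$ is contained in some $V_c$ with $|c|\le b(U)$.}
\end{equation}
To see this, write $U=A_1\cup\dots\cup A_q$ and run the construction, choosing $c_i=\lfloor b(A_i\setminus V^{i-1})\rfloor$ in step $i$. Then $A_i\subseteq V^i$, because $\mathcal C_i$ is a chain. The sets $A_i\setminus V^{i-1}$ are consequently disjoint subsets of $U$, and $|c|\le b(U)$.

\emph{Choosing $k$ points.} Let $\gamma=1+15/(22k)$, and note that $\gamma^k\le \exp(15/22)<2$. For $Z\subseteq Y$ define
\[
\Phi(Z)=\sum_c\frac{16^{|Z\cap V_c|}}{(2\gamma^{|Z|})^{|c|+q}} .
\]
We have $\Phi(\emptyset)\le\bigl(\sum_{j\ge0}2^{-j-1}\bigr)^q=1$. If $|Z|<k$, the classes that do not meet $Z$ have total weight at least $22k$. Draw a point $y$ from these classes with probability proportional to its weight. By~\eqref{eq:weight} and Bernoulli's inequality,
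\[
\Ex\bigl[16^{|\{y\}\cap V_c|}\bigr]\le1+\frac{15(|c|+q)}{22k}\le\gamma^{|c|+q}
\]
for every $c$. Hence some such $y$ has $\Phi(Z\cup\{y\})\le\Phi(Z)$. After $k$ steps we have a set $Z$ of $k$ points from distinct classes with $\Phi(Z)\le1$. Each term of $\Phi(Z)$ is at most $1$, so $16^{|Z\cap V_c|}\le4^{|c|+q}$, that is,
\begin{equation}\label{eq:sparse}
|Z\cap V_c|\le(|c|+q)/2\qquad\text{for every }c .
\end{equation}

\emph{Deleting.} Let $U^*\in\mathcal U$ maximize $|Z\cap U|-b(U)$, and put $s=|Z\cap U^*|$. Comparison with $\emptyset$ shows that $b(U^*)\le s\le k$. By~\eqref{eq:cover} and~\eqref{eq:sparse} we get $s\le(s+q)/2$, so $s\le q$. Let $X$ consist of any $k-q$ points of $Z\setminus U^*$. The family $\mathcal U$ is closed under union. For any $U\in\mathcal U$, comparing $U^*$ with $U\cup U^*$ therefore gives
\[
|X\cap U|\le|Z\cap(U\setminus U^*)|\le b(U\setminus U^*)\le b(U).
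\]

\emph{Running time.} The sum $\Phi$ has at most $4^k$ terms, so it only remains to find $U^*$. Take a maximizer $A_1\cup\dots\cup A_q$. For $i=1,\dots,q$ in turn, shrink $A_i$ to the smallest member of $\mathcal C_i$ that contains the same number of points of $Z\setminus(A_1\cup\dots\cup A_{i-1})$. The union keeps its intersection with $Z$ and gains no weight, so it is still a maximizer. It is now determined by those $q$ numbers, whose sum is at most $k$. Thus it suffices to try at most $4^k$ candidates.
\end{proof}

The \textbf{capped budget algorithm}, $\CAP$, chooses the queries of round $r$ as follows.
\begin{enumerate}
\item If there are at least $k$ distinct heads, query $k$ of them and end the round.
\item Put all heads into $Q$ and run the budget process, stopping at time $25k/a_r$ at the latest. Let $Q_0$ be the resulting set, $q=|Q_0|$, and $b_S$ the unspent budgets.
\item If $q=k$, or all active sets are exhausted, or the exhausted sets hold a total budget of at least $k$, query $Q_0$ and end the round.
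\item Let $Y$ be the family of active sets that are not exhausted. Give each $S\in Y$ the weight $b_S$, write $e(S)=\nxt_{Q_0}(S)$, and partition $Y$ into classes according to $e(S)$. For each $f\in Q_0$, form the chain of the families
\[
A_f(\theta)=\{S\in Y: f\in S\text{ and }\theta\le\ell_{e(S)}\},\qquad\theta\in\mathbb R .
\]
Compute $X\subseteq Y$ by Lemma~\ref{lem:thin}, and query $Q_0\cup\{e(S):S\in X\}$.
\end{enumerate}

The hypotheses of Lemma~\ref{lem:thin} hold in Step~4. There the process has reached the time limit, so the sets have earned $25k$ in total. Less than $k$ was spent and less than $k$ is held by exhausted sets, so $b(Y)\ge23k$. A class consists of the supporters of one element and has weight at most $1$. Each chain contains $\emptyset$ and has at most $m+1$ members. Note that Step~4 uses no unknown values.

\begin{lemma}\label{lem:cap}
$\CAP$ is solvent.
\end{lemma}

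\begin{proof}
Consider a round $r<R$. Step~1 wastes nothing, so assume that the budget process is run. The sets solved in this round earn $T_r(a_r-a_{r+1})$ in total. By~\eqref{eq:paid}, the part they spend covers the wasted queries in $Q_0$. We show that the part they do not spend covers the waste in the other $k-q$ slots.

Suppose that the round ends in Step~3 with $q<k$. Since $r<R$, not all active sets are exhausted. So the exhausted sets, all of which get solved, hold at least $k$, and this covers the idle slots.

Suppose that the round ends in Step~4. Using the true values, let
\[
U=\bigcup_{f\in Q_0}A_f(v_f)\in\mathcal U .
\]
For $S\in Y$, all elements that precede $e(S)$ in $L(S)$ belong to $Q_0$. By Lemma~\ref{lem:list}(i), $U$ thus consists of exactly those $S\in Y$ that do not need $e(S)$. It follows that at most $|X\cap U|\le b(U)$ of the $k-q$ additional queries are wasted. By Lemma~\ref{lem:list}(iii), all sets in $U$ are solved in this round, so $b(U)$ is unspent budget of solved sets.
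\end{proof}

The next theorem contains part (a) of Theorem~\ref{th:main}.

\begin{theorem}\label{th:cap}
$\CAP$ uses at most $\opt_k+\lceil25\ln m\rceil$ rounds. For $m\ge2$, its number of rounds is also at most
\[
\opt_k+\Oh\!\left(\frac{\lg m}{\lg(2+(\lg m)/\opt_k)}\right).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cap} and $T_r\le25k/a_r$,
\[
E=\frac1k\sum_{r<R}w_r\le25\sum_{r<R}\Bigl(1-\frac{a_{r+1}}{a_r}\Bigr)\le25\sum_{r<R}\ln\frac{a_r}{a_{r+1}}\le25\ln m .
\]
The first bound follows from~\eqref{eq:rounds}.

For the second, let $t=\opt_k$, $x=(\lg m)/t$ and $z=E/t$. We claim that $z=\Oh(x/\lg(2+x))$. For $x\le1$ this follows from $z\le25x$. For $x>1$ we use $z\lg(1+z)\le x$, which is Lemma~\ref{lem:entropy}. Either $z\le\sqrt x$, or $z\le x/\lg(1+\sqrt x)\le2x/\lg(2+x)$, and the claim holds in both cases. The rounding in~\eqref{eq:rounds} is absorbed because $\lg m/\lg(2+x)\ge\lg m/\lg(2+\lg m)=\Omega(1)$.
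\end{proof}

\subsection{Bounds in Terms of $k$}

When $m$ is very large, it is better to guarantee a fixed number of useful queries in every round. For a family $\mathcal L$ of lists and an integer $j\ge0$, define a set $D_j(\mathcal L)$ recursively. It is empty if $j=0$ or if no list contains an element. Otherwise, let $f$ be the first element in the union of the lists, and put
\[
D_j(\mathcal L)=\{f\}\cup D_{j-1}(\mathcal L^{+})\cup D_{j-1}(\mathcal L^{-}).
\]
Here $\mathcal L^+$ is obtained by removing $f$ from every list, and $\mathcal L^-$ by dropping every list that contains $f$. Clearly $|D_j(\mathcal L)|\le2^j-1$. In each round, algorithm $\TREE$ queries $D_j(\mathcal L)$, where $\mathcal L$ consists of the lists of the active sets and $j=\lfloor\lg(k+1)\rfloor$.

\begin{theorem}\label{th:tree}
$\TREE$ runs in polynomial time and is $\lceil k/\lfloor\lg(k+1)\rfloor\rceil$-round-competitive.
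\end{theorem}

\begin{proof}
The recursion has $\Oh(k)$ nodes. It suffices to show that each round queries the first $j$ unqueried useful elements, or all of them if fewer remain, since then $R\le\lceil\opt_1/j\rceil\le\lceil k/j\rceil\cdot\opt_k$.

Let $e$ be one of these elements, and let $S$ be a set that needs it. Follow one branch of the recursion until $e$ is selected: at an element $f\ne e$, continue with $\mathcal L^-$ if $v_f\le\ell_e$, and with $\mathcal L^+$ otherwise. The list of $S$ is never dropped, because $\ell_e<v^*(S)$. Hence every such $f$ precedes $e$.

Moreover, each such $f$ is the first remaining element of some list $L(S')$ that has not been dropped. All its predecessors in $L(S')$ therefore have values greater than $\ell_e\ge\ell_f$, and $f$ is useful by Lemma~\ref{lem:list}(i). At most $j-1$ unqueried useful elements precede $e$, so the branch selects $e$ within $j$ steps.
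\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Let $t=\opt_k$. By Theorem~\ref{th:tree}, $\TREE$ finishes within $Ckt/\lg(2+k)$ rounds for an absolute constant $C$. Run $\TREE$ for at most $\lfloor C\lg m/\lg(2+k)\rfloor$ rounds. If active sets remain, switch to $\CAP$.

If $kt\le\lg m$, then $\TREE$ finishes before the switch, after at most $Ckt/\lg(2+k)=C\Delta(t,m,k)$ rounds. If $kt>\lg m$, then $\Delta(t,m,k)=\lg m/\lg(2+(\lg m)/t)$, and the first stage again takes at most $C\Delta(t,m,k)$ rounds. The remaining instance has optimum at most $t$. The second bound of Theorem~\ref{th:cap} is increasing in the optimum, so $\CAP$ takes at most $t+\Oh(\Delta(t,m,k))$ further rounds.
\end{proof}

The assumption $k\ge3$ in Theorem~\ref{th:main} is needed only for the lower bound.

\begin{proposition}
For $k\le2$ there is a deterministic algorithm that uses exactly $\opt_k$ rounds.
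\end{proposition}

\begin{proof}
Query $k$ distinct heads whenever possible. Otherwise $k=2$ and all active sets have the same head $f$. Query $f$ and the first other element $e$ in the union of the lists. If $e$ exists and is not useful, then $v_f\le\ell_e$ by Lemma~\ref{lem:list}(i), and $f$ solves all active sets. The same is true if $e$ does not exist. So $E=0$ in~\eqref{eq:rounds}.
\end{proof}

\subsection{A Randomized Algorithm}

With randomization, budgets are unnecessary. In each round, start with $Q=\emptyset$ and treat the $k$ slots one after another. For each slot, draw one of the $a_r$ active sets $S$ uniformly and independently. Add $\nxt_Q(S)$ to $Q$ if it exists, and leave the slot idle otherwise. Let $H(m)\le\ln m+1$ be the $m$-th harmonic number.

\begin{theorem}\label{th:rand}
This algorithm uses at most $\opt_1/k+H(m)$ rounds in expectation.
\end{theorem}

\begin{proof}
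The first slot of a round is never wasted, so $R\le\opt_1$. Fix a slot of round $r$ and condition on all earlier draws. Let $\delta$ be the fraction of the $a_r$ active sets that the current $Q$ would already solve. By Lemma~\ref{lem:list}(iii), the slot is wasted with probability at most $\delta$. Whatever the later draws are, $\delta\le1-a_{r+1}/a_r$. Summing over all slots, including those of the last round, we get
\[
\Ex[kR-\opt_1]\le k\,\Ex\Bigl[\sum_{r=1}^R\frac{a_r-a_{r+1}}{a_r}\Bigr]
\le k\,\Ex\Bigl[\sum_{r=1}^R\bigl(H(a_r)-H(a_{r+1})\bigr)\Bigr]\le kH(m).\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Arbitrary Algorithms}

One family of instances covers all ranges of the parameters. The useful elements lie along a hidden path in a tree, and each node of the path must be searched to find the next one.

\begin{lemma}\label{lem:lb}
Let $s,\lambda,h,t$ be positive integers with $s$ even and $hs\lambda\le kt$, and let $d=\binom{s}{s/2}$. For every randomized algorithm there is an instance with $d^h$ sets and $\opt_k=t$ on which
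\begin{equation}\label{eq:lb}
\Ex[R]-t\ \ge\ h\cdot\left(\frac{\lambda+1}{2\lambda}-\frac{s\lambda}{k}\right)\cdot\frac{d-1}{d+k/\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We describe a random instance. By averaging, it suffices to prove~\eqref{eq:lb} for a deterministic algorithm on this instance. We may assume that the algorithm never repeats a query and that $\Ex[R]$ is finite.

\emph{The sets.} Take a complete $d$-ary tree with its root at depth $0$ and its leaves at depth $h$. Each internal node owns an array of elements with $s$ rows and $\lambda$ columns. Its children are labelled with the $d$ different sets of $s/2$ rows. Each leaf owns $kt-hs\lambda$ elements. An element owned by a node of depth $i$ has the interval $(i,h+2)$. There is one set for each leaf. It contains the elements of the leaf and, for each proper ancestor $x$, the rows of $x$ in the label of the child of $x$ that leads to the leaf.

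\emph{The values.} Each internal node $x$ chooses a child $c_x$ and a column $j_x$. All choices are uniform and independent. If $x$ has depth $i$, its elements in column $j_x$ and in rows outside the label of $c_x$ are \textbf{low} and have value $i+\frac12$. All other elements have value $h+1$. The \textbf{true path} $x_0,\dots,x_h$ starts at the root and follows the chosen children.

A set needs one of its elements of depth $i$ exactly when it has no low element of depth less than $i$. No label is contained in another, so this happens exactly when its leaf lies in the subtree of $x_i$. Every row occurs in some label. The useful elements are therefore precisely those owned by the true path, and $\opt_1=kt$. Let $W=k(R-t)$ be the number of wasted slots over all rounds.

\emph{Blind queries.} An internal node $x$ is \textbf{revealed} once an element in its column $j_x$ has been queried. At the start of a round, the \textbf{current node} is the first unrevealed internal node of the true path, if there is one. Let $R'$ be the number of rounds that have a current node. A query in such a round is \textbf{blind} if its element is owned by a proper descendant of the current node. Let $B$ be the total number of useful blind queries.

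Condition on the answers before a round and on the choices made by all revealed nodes. This determines the current node $x$ and the queries of the round, while $c_x$ is still uniform. So each blind query is useful with conditional probability at most $1/d$, and
\begin{equation}\label{eq:lb1}
\Ex[W]\ge(d-1)\,\Ex[B].
\end{equation}
In the $R'$ rounds that have a current node, a useful query either goes to one of the $hs\lambda$ elements of $x_0,\dots,x_{h-1}$, or goes to the leaf $x_h$ and is blind. Hence
\begin{equation}\label{eq:lb2}
W\ge kR'-hs\lambda-B .
\end{equation}

\emph{Searching a node.} Let $x$ be an internal node of the true path. All its elements are eventually queried. Order its columns by the round in which they are first queried, breaking ties by index, and let $\rho_x$ be the position of $j_x$ in this order.

We claim that $\rho_x$ is uniform on $\{1,\dots,\lambda\}$ when all random choices except $j_x$ are fixed. Consider the executions with $j_x=j$ and with $j_x=j'\ne j$. They make the same queries up to and including the first round that touches column $j$ or $j'$ of $x$. Say that this round touches $j$. Then column $j$ has the same position in both executions, so $\rho_x$ differs between them. The map $j_x\mapsto\rho_x$ is thus a bijection, which proves the claim.

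At most $R'$ nodes are ever current, and each has $\rho_x\le\lambda$. If an internal node $x$ of the true path is never current, then all queries to $x$ up to and including the round that reveals it are blind. There are at least $\rho_x$ of these queries, and they are useful. Hence $\sum_{i<h}\rho_{x_i}\le\lambda R'+B$, and
\begin{equation}\label{eq:lb3}
h(\lambda+1)/2\le\lambda\,\Ex[R']+\Ex[B].
\end{equation}
Inequalities~\eqref{eq:lb2} and~\eqref{eq:lb3} give
\[
\Ex[W]+\Bigl(1+\frac k\lambda\Bigr)\Ex[B]\ge kh\Bigl(\frac{\lambda+1}{2\lambda}-\frac{s\lambda}{k}\Bigr).
\]
By~\eqref{eq:lb1}, the left side is at most $\Ex[W]\cdot(d+k/\lambda)/(d-1)$. This proves~\eqref{eq:lb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
It suffices to use at most $m$ sets, since we can add singletons with trivial intervals. Let $y=\Lambda/t$. Then $y\le k$ and $\Delta(t,m,k)=\Lambda/\lg(2+y)$.

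Suppose that $y\le128$. Take $s=d=2$, $\lambda=\lceil k/8\rceil$ and $h=\min\{t,\lfloor\lg m\rfloor\}$. Then $d^h\le m$, $hs\lambda\le kt$ and $h\ge\Lambda/128$. The middle factor in~\eqref{eq:lb} is $1-2/k\ge1/3$ for $3\le k\le8$, and at least $\frac12-\frac{k+7}{4k}\ge\frac1{18}$ for $k\ge9$. The last factor is at least $1/10$. Hence $\Ex[R]-t\ge h/180=\Omega(\Lambda)$, and $\Lambda\ge\Delta(t,m,k)$.

Suppose that $y>128$. Take $s=2\lceil\lg y\rceil$, $\lambda=\lceil k/y\rceil\le2k/y$ and $h=\lfloor\Lambda/(2s)\rfloor$. We have $8s\le y\le\Lambda$, so $h\ge\Lambda/(4s)$. We also have $y\le2^{s/2}\le d\le2^s$. It follows that $d^h\le2^{\Lambda/2}\le m$ and $hs\lambda\le\Lambda k/y=kt$. Since $s\lambda/k\le2s/y\le1/4$ and $k/\lambda\le y\le d$, each of the last two factors in~\eqref{eq:lb} is at least $1/4$. Hence $\Ex[R]-t\ge h/16=\Omega(\Lambda/\lg y)$.
\end{proof}

The same lemma shows that $\TREE$ has the best possible leading constant.

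\begin{corollary}\label{cor:k}
If the number of sets is unrestricted, every randomized algorithm has round-competitive ratio at least $(1-\oh(1))k/\lg k$, even on instances with $\opt_k=1$.
\end{corollary}

\begin{proof}
Let $s$ be the least even integer with $d=\binom s{s/2}\ge k\lg k$. Since $2^s/(s+1)\le d\le2^s$, we have $s=\lg k+\Oh(\lg\lg k)$. Apply Lemma~\ref{lem:lb} with $t=\lambda=1$ and $h=\lfloor k/s\rfloor$. The last two factors in~\eqref{eq:lb} tend to $1$.
\end{proof}

\subsection{The Budget Algorithm}

When there are more than $k$ heads, $\BUD$ may query any $k$ of them. Here we let it take the $k$ leftmost ones.

\begin{theorem}\label{th:budlb}
For every $k\ge3$ there is an instance with $\ln m\le k+\ln(2k^2)$ and $\opt_k=k^3+2k$ on which $\BUD$ uses $k^3+k^2$ rounds. As $k\to\infty$, the excess over $\opt_k$ is at least $(1-\oh(1))\sqrt{\opt_k\ln m}$, and it is $\Omega(\ln^2m)$.
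\end{theorem}

\begin{proof}
Let $h=k^2$ and $m_{h+1}=k^2$. For $i=h,\dots,1$, put $n_i=\lceil m_{i+1}/k^2\rceil$ and $m_i=m_{i+1}+kn_i$. Then $m_i+k^2\le(1+1/k)(m_{i+1}+k^2)$, so $m:=m_1\le2k^2\exp(k)$. We build sets $S_1,\dots,S_m$ in layers $i=1,\dots,h$, using new elements in each layer.
\begin{itemize}
\item The $kn_i$ sets $S_j$ with $m_{i+1}<j\le m_i$ share an element $z_i$ and $k-2$ \textbf{decoys}.
\item The sets $S_j$ with $j\le m_{i+1}$ share an element $f_i$. They are also split into $k^2$ nonempty groups of size at most $n_i$, and each group shares one \textbf{group element}.
\end{itemize}
The elements $z_i$ and $f_i$ have the interval $(2i,2h+3)$. The decoys and group elements of layer $i$ have the interval $(2i+1,2h+3)$. The value of $z_i$ is $2i+\frac12$, and all other values are $2h+2$. To make the sets distinct, give each a private element with the trivial interval $\{2h+2\}$. The useful elements are the $z_i$, the $f_i$ and the group elements. Thus $\opt_1=h(k^2+2)$ and $\opt_k=k^3+2k$.

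Suppose that $\BUD$ has queried exactly the layers before layer $i$. Then the heads are $z_i$ and $f_i$. In the budget process, the $kn_i$ sets containing $z_i$ buy their decoys by time $(k-2)/(kn_i)$. At that time each group holds at most $(k-2)/k<1$. So the round consists of $z_i$, $f_i$ and the decoys. The $k^2$ group elements of layer $i$ are now the leftmost heads, and they occupy the next $k$ rounds. Each layer therefore takes $k+1$ rounds, for a total of $k^3+k^2$.

The excess is $k^2-2k$, while $\sqrt{\opt_k\ln m}\le(1+\oh(1))k^2$ and $\ln m=\Oh(k)$.
\end{proof}

\section{Final Remarks}\label{sec:final}

Theorem~\ref{th:main} determines, up to a constant factor, how many rounds beyond $\opt_k$ are unavoidable for \Minimum. It also shows that randomization can reduce this number by at most a constant factor.

Two questions remain. The first is computational: we do not know a deterministic algorithm that achieves $\opt_k+\Oh(\lg m)$ rounds in time polynomial also in $k$. A polynomial-time version of Lemma~\ref{lem:thin}, with any constant in place of $23$, would give one. The second is the exact coefficient of $\ln m$ in the additive term. Our upper bounds on it are $25$ for deterministic algorithms and $1$ for randomized ones, and we have not tried to optimize the former.

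\end{document}
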